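\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\QT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Integral Structure of Skein Modules of Torus Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Kauffman bracket skein module over $\Z[A^{\pm1}]$ of every
oriented torus bundle whose monodromy has trace different from $\pm2$.
It is an explicit direct sum of cyclic modules. In particular,
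March\'e's conjecture holds for all Anosov torus bundles.
\end{abstract}

\maketitle

\section{Introduction and Main Theorem}

The skein module of a closed 3-manifold is now known to be finite
dimensional over $\Q(A)$ \cite{gjs}, and its dimension has been found for
many manifolds. Over the ring $R=\Z[A^{\pm1}]$, where it was first defined
\cite{p,t}, complete computations remain rare. They include lens spaces
\cite{hp1}, $S^1\times S^2$ \cite{hp2} and a family of prism manifolds
\cite{m}. In this paper we carry out the computation for torus bundles
whose monodromy has no eigenvalue $\pm1$.

\begin{definition}
The skein module $\Sk(M)$ of an oriented 3-manifold $M$ is the $R$-module
spanned by the isotopy classes of framed links in $M$, including the empty
link $\emptyset$, modulo the Kauffman relations
\[
L_\times=AL_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(A^2+A^{-2})L .
\]
\end{definition}

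We set $\{n\}=A^n-A^{-n}$ and $R_n=R/(\{n\})$.
March\'e conjectured \cite[Conjecture 1.1]{dw} that for closed $M$
\begin{equation}\label{marche}
\Sk(M)\cong R^{r}\oplus\bigoplus_{n\geq1}N_n ,
\end{equation}
where $r$ is finite and $N_n$ is a finitely generated $\{n\}$-torsion
module. This fails for certain connected sums \cite{b,bksw}, so the problem
is to decide it for prime manifolds. As pointed out in \cite{dw}, a basis
over $\Q(A)$ is not enough for this. The reduction of a link to the basis
divides by more and more of the $\{n\}$, and one has to show that the
resulting poles cancel.

Let $T=\mathbb{R}^2/\Z^2$ and $H=H_1(T)=\Z^2$. For $\gamma\in SL_2(\Z)$ put
\[
M_\gamma=T\times[0,1]\,/\,(p,1)\sim(\gamma p,0).
\]
\emph{We assume throughout that $\tr\gamma\neq\pm2$.}
This covers all Anosov monodromies and those of order $3$, $4$ and $6$.
Parabolic monodromies and $\gamma=\pm1$ are not treated.

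\begin{definition}
We put $C=H/(\gamma-1)H$ and $C'=H/(\gamma+1)H$, and
\[
m=\#C=|2-\tr\gamma|,\qquad
h=\#(C/2C),\qquad
d=\frac{|2-\tr\gamma|+|2+\tr\gamma|}{2}+h .
\]
Thus $h=1$ if $\tr\gamma$ is odd, $h=4$ if $\gamma\equiv1\bmod 2$, and
$h=2$ otherwise.
\end{definition}

\begin{theorem}\label{main}
\[
\Sk(M_\gamma)\cong R^{\,d+h}\oplus (R_1\oplus R_2)^{m-h}
\oplus\big(R/(A^2+1)\big)^{h-1}\oplus\bigoplus_{n\geq3}R_n^{\,m}.
\]
\end{theorem}

For example, $0$-surgery on the figure-eight knot has $\tr\gamma=3$, and
its skein module is $R^5\oplus\bigoplus_{n\geq3}R_n$. For a quarter turn
we get $R^6\oplus R/(A^2+1)\oplus\bigoplus_{n\geq 3}R_n^2$.
The following consequences are immediate.

\begin{cor}
\begin{enumerate}
\item March\'e's conjecture \eqref{marche} holds for $M_\gamma$.
In particular $\Sk(M_\gamma)\otimes\Q(A)$ has a basis in which all links
have coordinates in $\Z[A^{\pm1}]$.
\item $\Sk(M_\gamma)$ has no $\Z$-torsion, whereas the abelian group
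$\Sk(M_\gamma)/(A+1)$ has torsion subgroup $(\Z/2)^{h-1}$.
\end{enumerate}
\end{cor}

The closest earlier result is due to Kinnear \cite{k}. Extending the work
of Carrega \cite{c} and Gilmer \cite{g} on the 3-torus, he found the
generic dimension for all torus bundles; in our case it is $d+h$.
Belletti and Detcherry \cite[\S2]{bd} proved, for a large class of
manifolds containing $M_\gamma$, that torsion exists at every root of unity
of order not divisible by $4$. These results determine neither the torsion
submodule nor whether it is a direct summand. We know of no published
computation over $R$ for a closed irreducible manifold containing an
incompressible torus.

Over $\Q(A)$ one removes intersections of a link with the fiber by
inverting the $\{n\}$. We keep the intersections and filter $\Sk(M_\gamma)$
by their number. The leading terms are governed by quantum tori. Since these
have finite global dimension, their traces extend as Lefschetz numbers to
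the whole skein module, at every value of $A$. The identity
$(\{j\},\{n\})=(\{\gcd(j,n)\})$ between ideals of $R$ then splits the
filtration.

The paper is arranged as follows.
Section \ref{sec:trace} expresses the skein module as a twisted trace and
proves a finiteness property of tangles.
Section \ref{sec:lead} identifies the leading terms, and section
\ref{sec:fun} constructs the functionals that detect them.
In section \ref{sec:out} we reduce the main theorem to a statement on links
that meet the fiber at most twice, which is proved in section
\ref{sec:two}. Appendix \ref{app:lef} recalls Lefschetz numbers, and
appendix \ref{app:state} proves a lemma by means of a state sum.

\section{Skein Module as Twisted Trace}\label{sec:trace}

In this section we cut $M_\gamma$ along a fiber and study the resulting
tangles. From now on $\Sk=\Sk(M_\gamma)$.

\subsection{Notations}
We write $\omega$ for the determinant form on $H$. For $\zeta\in\C^*$, the
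field $\C$ with $A$ acting as $\zeta$ is denoted by $\C_\zeta$, and
$L_\zeta=L\otimes_R\C_\zeta$ for an $R$-module $L$. We call $L$
\emph{separated} if $L\to\prod_\zeta L_\zeta$ is injective. The polynomials
$A^{2n}-1$ and $A^2+1$ are monic with simple roots. So every direct sum of
copies of $R$, of the $R_n$ and of $R/(A^2+1)$ is separated.

For an algebra $E$ with an automorphism $\psi$ we define
\[
\HH(E,\psi)=E/\operatorname{span}\{ab-b\psi(a)\},
\]
and we write $[a]$ for the class of $a$. If $r$ is invertible, then
$[r^{-1}a\psi(r)]=[a]$. We call $a\mapsto r^{-1}a\psi(r)$
\emph{twisted conjugation}.

\subsection{Tangles}
Fix a small disc $D\subset T$ about the origin, and a diffeomorphism
$\varphi$ isotopic to $\gamma$ that is the identity on $D$. For each $n$ fix
points $p_1,\dots,p_n$ of $D$ lying in this order on the first coordinate
circle. They are framed by the second coordinate vector.

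Let $\Hom(k,n)$ be the $R$-module of framed tangles in $T\times[0,1]$ with
$k$ lower and $n$ upper end points, modulo isotopy and the Kauffman
relations. The product $fg$ is $f$ placed above $g$, and
$\End(n)=\Hom(n,n)$. The map $\varphi$ acts on these modules and preserves
products. Closing up tangles gives
\begin{equation}\label{coend}
\Sk\cong\bigoplus_{n\geq0}\End(n)\Big/\operatorname{span}
\{fg-g\varphi(f)\mid f\in\Hom(k,n),\ g\in\Hom(n,k)\}.
\end{equation}
This is standard (see \cite{gjs}, \cite[\S2.2]{k}) and holds over any ground
ring. Indeed, the inverse map cuts a link along a transverse fiber. The
relations say that the choice of the fiber is immaterial. Every isotopy is
composed of isotopies that each avoid some fiber, and every Kauffman
relation can be placed away from a fiber.

We write $[f]\in\Sk$ for the closure of $f$ and define
\[
F_n=[\End(n)]+[\End(n-2)]+\cdots,\qquad F_{-1}=0.
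\]
By \eqref{coend}, $\Sk$ is the direct sum of $\bigcup F_{2j}$ and
$\bigcup F_{2j+1}$. Let $J(k,n)\subset\Hom(k,n)$ be spanned by the tangles
that factor through fewer than $k$ points, and put
\[
E_n=\End(n)/J(n,n),\qquad G_n=\HH(E_n,\varphi).
\]
Then \eqref{coend} gives a surjection
\begin{equation}\label{gr}
G_n\longrightarrow F_n/F_{n-2}\qquad(n\geq1).
\end{equation}

\subsection{Braids}
We give braids the constant framing, so that the braid group of $T$ maps
homomorphically to $\End(n)$. Any other framing differs from this one by a
power of $-A^3$. The \emph{class} of a braid is the element of $H$ given by
the sum of the projections of its strands. The map $\varphi$ acts on classes
by $\gamma$.

The braid group is generated by the following elements (cf.\ \cite{bi}).
The half twist $\sigma_i$ exchanges $p_i$ and $p_{i+1}$ in $D$. The braid
$\pi$ slides each point to the next one along the first coordinate circle.
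The braid $y_i$ carries $p_i$ once around $T$ in the second direction.
With a suitable choice of the senses of $\sigma_i$ and $y_i$,
\begin{equation}\label{rel}
\sigma_i=A+A^{-1}U_i,\qquad y_{i+1}=\sigma_iy_i\sigma_i\quad(i<n),\qquad
\pi y_i\pi^{-1}=y_{i+1}\quad(i\in\Z/n).
\end{equation}
Here $U_i$ is a cup above a cap. The $y_j$ commute with each other, and
$y_j$ commutes with $\sigma_i$ for $j\ne i,i+1$. These are the relations
that connect skein theory with double affine Hecke algebras \cite{ms,gjv}.

Let $\ell_i\in\End(n)$ consist of $n$ vertical strands and a horizontal
circle in the second direction that passes between $p_i$ and $p_{i+1}$
$(i\in\Z/n)$. The circle of $\ell_0=\ell_n$ can be taken outside $D$.
Projecting along the first direction and resolving one crossing, we get
\begin{equation}\label{loop}
\ell_{i-1}=A^{\pm1}y_i+A^{\mp1}y_i^{-1},\qquad
\ell_i=A^{\mp1}y_i+A^{\pm1}y_i^{-1}.
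\end{equation}

For $u\in H$, let $z_u\in\End(n)$ be the braid traced out by the translations
of $T$ by $tu$, $0\le t\le1$. Its class is $nu$, and $z_u=1$ if $n=0$. We have
\begin{equation}\label{z}
z_uz_v=z_{u+v},\qquad z_uf=fz_u\quad(f\in\Hom(k,n)),\qquad
\varphi(z_u)=z_{\gamma u}.
\end{equation}
The second identity holds because the translation can be performed at any
height. The third holds because an isotopy from $\varphi$ to $\gamma$ deforms
the conjugated loop of translations into the loop for $\gamma u$.

\subsection{Finiteness}
For $n\geq k$ and $n\equiv k\bmod 2$, let $\iota\in\Hom(k,n)$ consist of $k$
strands and $(n-k)/2$ small cups in $D\times[0,1]$.

\begin{lemma}\label{fin}
Let $n\geq1$.
\begin{enumerate}
\item $\Hom(k,n)/J(k,n)$ is spanned by the $\beta\iota$, where $\beta$ is a
braid.
\item $\Hom(k,n)/J(k,n)$ is a finitely generated right $E_k$-module.
\end{enumerate}
\end{lemma}

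\begin{proof}
1. Displace the upper end points, project to $T$ and resolve all crossings.
The components now have disjoint projections, so their heights can be
adjusted independently. If some arc has both ends at the bottom, the tangle
lies in $J(k,n)$. Otherwise we make the $k$ through arcs monotone, give each
remaining arc a single minimum near the bottom, and put the closed curves at
distinct heights near the top. A horizontal curve among $n\geq1$ vertical
strands is a combination of two braids, as in \eqref{loop}. Each resulting
tangle is a unit multiple of some $\beta\iota$.

2. Let $Y\subset\End(n)$ be the commutative algebra generated by the
$y_i^{\pm1}$, and let $Y_N$ be spanned by the monomials with all exponents in
$[-N,N]$. By \eqref{loop}, $y_i^{\pm1}$ is integral over $R[\ell_{i-1}]$ and
$\ell_i\in R[y_i^{\pm1}]$. Hence $Y$ is finite over $R[\ell_0]$, and
$Y=Y_NR[\ell_0]$ for large $N$.

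The algebra $\mathcal H$ generated by the $\sigma_i$ and $\pi^{\pm1}$ is
spanned by the braids in an annulus around the first coordinate circle. So
it is a quotient of the affine Hecke algebra of $GL_n$. It is therefore a
finitely generated right module over the algebra generated by the analogues
of the $y_i^{\pm1}$ for the first direction. (These are defined after turning
the row of points through a right angle inside $D$.) The argument just given
shows that $\mathcal H=\mathcal H_0R[\ell']$. Here $\mathcal H_0$ is a finitely
generated $R$-module, and $\ell'$ is a circle in the first direction outside
$D$.

Put $T_i=A\sigma_i$ and $y_i'=A^{2i}y_i$. Then $T_i^2=\{2\}T_i+1$ and
$y'_{i+1}=T_iy_i'T_i$. This gives the Bernstein relation
\[
T_if-f^{(i)}T_i=\{2\}\,\frac{f-f^{(i)}}{1-y_i'/y'_{i+1}}
\]
for Laurent polynomials $f$ in the $y_j'$, where $f^{(i)}$ is $f$ with
$y'_i$ and $y'_{i+1}$ exchanged. If $f$ has exponents in $[-N,N]$, so does
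the right hand side. Since also $\pi Y_N=Y_N\pi$, we get
$\mathcal HY_N=Y_N\mathcal H$ for all $N$. In particular $\mathcal HY$ is an
algebra, so it contains all braids. The circles $\ell_0$ and $\ell'$ commute
with $\iota$. Hence
\[
\mathcal HY\iota=\mathcal HY_N\,\iota\,R[\ell_0]
=Y_N\mathcal H\,\iota\,R[\ell_0]
=Y_N\mathcal H_0\,\iota\,R[\ell']R[\ell_0]
\subset Y_N\mathcal H_0\,\iota\,\End(k),
\]
and 2 follows from 1.
\end{proof}

\section{Leading Terms as Quantum Tori}\label{sec:lead}

In this section we determine the algebras $E_n$, first for $n\geq1$ and then
for $n=0$.

\subsection{Positive Degree}
The lower bound comes from the next lemma, whose proof is given in appendix
\ref{app:state}.

\begin{lemma}\label{indep}
Let $n\geq1$ and $\zeta^{2n}=1$. There are braids $\beta_u$ of class $u$,
one for each $u\in H$, that are linearly independent in $(E_n)_\zeta$.
\end{lemma}

\begin{prop}\label{lead}
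\begin{enumerate}
\item For $n\geq2$,
\[
E_n\cong R_n\langle\pi^{\pm1},y^{\pm1}\rangle/(\pi y-A^2y\pi),\qquad
G_n\cong R_n^{\,m}.
\]
Any braids whose classes represent the elements of $C$ give a basis of $G_n$.
\item Let $I$ be the kernel of $R[H]\to R[H/2H]$. Then
\[
E_1\cong R[H]/\{1\}I,\qquad G_1\cong R^h\oplus R_1^{\,m-h}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By lemma \ref{fin}.1, $E_n$ is spanned by braids.

1. In $E_n$ we have $U_i=0$. So \eqref{rel} gives $\sigma_i=A$,
$y_{i+1}=A^2y_i$ and $\pi y=A^2y\pi$, where $y=y_1$. Since $\pi^n$ commutes
with $y$, we get $A^{2n}=1$. Thus the displayed algebra maps onto $E_n$, and
each braid maps to a unit multiple of the monomial $\pi^ay^b$ of the same
class. The monomials are independent over $R_n$ by lemma \ref{indep}, because
$R_n$ is separated.

The module $G_n$ is the module of coinvariants for twisted conjugation by
monomials. This is an action of $H$, in which $b$ carries the line of class
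$u$ to the line of class $u+(\gamma-1)b$. As $\gamma-1$ is injective, $H$
permutes the lines freely. This gives the basis of $G_n$.

2. The map $u\mapsto z_u$ gives a surjection $R[H]\to E_1$. By \eqref{loop}
and $\ell_0=\ell_1$ we have $\{1\}(y^2-1)=0$, and similarly
$\{1\}(\pi^2-1)=0$. So the kernel contains $\{1\}I$.

Conversely, let $f$ be in the kernel. The closures of $z_{(a,b)}$,
$a,b\in\{0,1\}$, in the 3-torus are the four curves $(a,b,1)$. They are
linearly independent in $\Sk(T^3)\otimes\Q(A)$ by Gilmer's theorem \cite{g}.
Hence $f\in I$. By lemma \ref{indep}, $f$ vanishes at $A=\pm1$, so
$f=\{1\}f'$. Since $R[H]/I$ is torsion free, $f'\in I$.

By \eqref{z}, $G_1=R[C]/\{1\}I'$, where $I'$ is the kernel of
$R[C]\to R[C/2C]$. This kernel is a free direct summand of rank $m-h$.
\end{proof}

\subsection{Degree Zero}
Let $\QT$ be the $R$-algebra with basis $X^u$ $(u\in H)$ and product
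$X^uX^v=A^{\omega(u,v)}X^{u+v}$. By the theorem of Frohman and Gelca
\cite{fg}, $E_0=\End(0)$ is the subalgebra spanned by $1=\emptyset$ and the
elements $e_u=X^u+X^{-u}$. Moreover $\varphi(e_u)=e_{\gamma u}$.

As in \cite{k}, we compare $E_0$ with the crossed product
\[
B=\QT\oplus\QT s,\qquad s^2=1,\quad sX^us=X^{-u}.
\]
It has the automorphism $\psi$ with $\psi(X^u)=X^{\gamma u}$ and $\psi(s)=s$.
The monomials of $B$, taken up to scalars, form the group
$W=H\rtimes\{1,s\}$. We put $\overline B=B/B(1+s)B$.

\begin{lemma}\label{cross}
\begin{enumerate}
\item $W$ has $d$ twisted conjugacy classes. They are represented by $X^u$
$(u\in C/\pm)$ and $X^us$ $(u\in C'/\pm)$, and these elements form a basis of
$\HH(B,\psi)$.
\item $\{2\}\overline B=0$. The dimension of $\HH(\overline B,\psi)_\zeta$ is
at most $h$ if $\zeta^2=1$, and at most $1$ if $\zeta^2=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
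1. Consider $X^us^j$ and put $\delta=(-1)^j\gamma$. Twisted conjugation by
$X^b$ adds $(\delta-1)b$ to $u$, and twisted conjugation by $s$ changes the
sign of $u$. Each of $C$ and $C'$ has $h$ elements killed by $2$. So there
are $(\#C+h)/2+(\#C'+h)/2=d$ classes.

It remains to see that stabilizers act trivially. The line of $X^us^j$ has a
nontrivial stabilizer only if $2u=(\delta-1)b$ for some $b$, and then the
stabilizer is $\{1,sX^b\}$. The action is trivial because
\[
X^{-b}X^{-u}X^{\delta b}=A^{\omega(b,u)-\omega(b+u,\,b+2u)}X^u=X^u .
\]

2. In $\overline B$ we have $s=-1$, hence $X^{2u}=1$ for all $u$. The
relation $X^{2u}X^v=A^{4\omega(u,v)}X^vX^{2u}$ then gives $A^4=1$. The algebra
$\overline B$ is spanned by the $X^u$ with $u\in H/2H$. So
$\HH(\overline B,\psi)$ is spanned by $\#(C/2C)=h$ elements. If $\zeta^2=-1$,
then $\overline B_\zeta$ is generated by two anticommuting involutions, so it
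is a quotient of the algebra of $2\times2$ matrices. Every automorphism of
that algebra is inner, which gives the bound $1$.
\end{proof}

\section{Trace Functionals}\label{sec:fun}

In this section we extend the leading term maps to the whole skein module.
No assumption on $\zeta$ is needed.

\begin{prop}\label{fun}
Let $\zeta\in\C^*$.
\begin{enumerate}
\item For $k\geq1$ there is a linear map
$\lambda_k:\Sk_\zeta\to(G_k)_\zeta$ that vanishes on $F_{k-2}$ and sends $[f]$
to the class of $f$ for all $f\in\End(k)$.
\item The image of $(F_0)_\zeta$ in $\Sk_\zeta$ has dimension at least
\[
d\quad(\zeta^4\neq1),\qquad d-h\quad(\zeta^2=1),\qquad d-1\quad(\zeta^2=-1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We choose an algebra $\Lambda$, an automorphism $\psi$ and an idempotent $e$
fixed by $\psi$. For $k\geq1$ we take $\Lambda=(E_k)_\zeta$, $\psi=\varphi$ and
$e=1$. For $k=0$ we take $\Lambda=B_\zeta$ and $e=(1+s)/2$. In both cases
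$f\mapsto fe$ is a homomorphism $E_k\to e\Lambda e$ that intertwines $\varphi$
and $\psi$.

By proposition \ref{lead}, $\Lambda$ is zero, or $\C[H/2H]$, or an iterated
skew Laurent extension of $\C$, or a crossed product of such an extension
with $\Z/2$. All these algebras are Noetherian and have finite global
dimension \cite[\S1.4, \S7.5]{mr}. The right $\Lambda$-modules
\[
P(n)=\big(\Hom(k,n)/J(k,n)\big)\otimes_{E_k}e\Lambda
\]
are finitely generated by lemma \ref{fin}.2. We have $P(n)=0$ for $n<k$, and
$P(k)=e\Lambda$.

An element $f\in\Hom(j,n)$ induces a $\Lambda$-linear map
$P(f):P(j)\to P(n)$. The map $\Phi_n=\varphi\otimes\psi$ on $P(n)$ is
$\psi$-semilinear and satisfies $\Phi_nP(f)=P(\varphi(f))\Phi_j$. Using the
Lefschetz number $L$ of proposition \ref{lef}, we define
\[
\lambda_k(f)=L\big(P(f)\Phi_n\big)\in\HH(\Lambda,\psi)\qquad(f\in\End(n)).
\]
For $f\in\Hom(j,n)$ and $g\in\Hom(n,j)$,
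\[
\lambda_k(fg)=L\big(P(g)\Phi_nP(f)\big)
=L\big(P(g\varphi(f))\Phi_j\big)=\lambda_k(g\varphi(f)).
\]
So by \eqref{coend}, $\lambda_k$ is defined on $\Sk_\zeta$. It vanishes on
$[\End(n)]$ for $n<k$, and $\lambda_k[f]=[fe]$ for $f\in\End(k)$. This
proves 1.

Let $k=0$. Then $(E_0)_\zeta\,e=e\Lambda e$. Since $[aeb]=[eb\psi(a)e]$, the
space $\lambda_0((F_0)_\zeta)$ is the image of $\Lambda e\Lambda$ in
$\HH(\Lambda,\psi)$. The quotient by this image is
$\HH(\overline B,\psi)_\zeta$. So 2 follows from lemma \ref{cross}.
\end{proof}

\begin{cor}\label{graded}
$F_n/F_{n-2}\cong G_n$ for all $n\geq1$.
\end{cor}

\begin{proof}
An element in the kernel of \eqref{gr} vanishes in every $(G_n)_\zeta$, by
proposition \ref{fun}.1. The module $G_n$ is separated by proposition
\ref{lead}.
\end{proof}

\section{Proof of Main Theorem: Outline}\label{sec:out}

We now know the graded pieces in positive degree, and it remains to solve
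the extension problems. The extension of $G_2$ by $F_0$ is exceptional. It is
the subject of the next section, where we prove the following.

\begin{prop}\label{two}
\begin{enumerate}
\item $F_2\cong R^d\oplus R_2^{\,m-h}\oplus\big(R/(A^2+1)\big)^{h-1}$.
\item The map $(F_2)_\zeta\to\Sk_\zeta$ is injective for every $\zeta\in\C^*$.
\end{enumerate}
\end{prop}

Granting this, we show that all the other extensions split.

\begin{proof}[Proof of theorem \ref{main}]
First, $(F_n)_\zeta\to\Sk_\zeta$ is injective for all $n\geq1$. For $n=1$ this
follows from proposition \ref{fun}.1, and for $n=2$ it is proposition
\ref{two}.2. Let $n\geq3$. An element of the kernel is killed by $\lambda_n$,
so it maps to zero in $(G_n)_\zeta$. Hence it comes from $(F_{n-2})_\zeta$, and
it vanishes by induction.

Next we show by induction that
\begin{equation}\label{split}
F_n\cong F_{n-2}\oplus R_n^{\,m}\qquad(n\geq3).
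\end{equation}
By propositions \ref{lead} and \ref{two} and the inductive hypothesis,
$F_{n-2}$ is a direct sum of copies of $R$, of modules $R_j$ and, only if $n$
is even, of $R/(A^2+1)$. Modulo $\{n\}$ these become $R_n$, $R_{\gcd(j,n)}$ and
$R/(A^2+1)$. So $F_{n-2}/\{n\}F_{n-2}$ is separated.

Let $f\in F_n$ be a lift of a basis element of $G_n\cong R_n^{\,m}$. Then
$w=\{n\}f$ lies in $F_{n-2}$. If $\zeta^{2n}=1$, then $w$ vanishes in
$\Sk_\zeta$, and hence in $(F_{n-2})_\zeta$. For all other $\zeta$ we have
$(F_{n-2}/\{n\}F_{n-2})_\zeta=0$. Therefore $w=\{n\}w'$ with $w'\in F_{n-2}$,
and $f-w'$ is a lift killed by $\{n\}$. This proves \eqref{split}.

It follows that $\Sk\cong F_1\oplus F_2\oplus\bigoplus_{n\geq3}R_n^{\,m}$.
Since $F_1\cong G_1\cong R^h\oplus R_1^{\,m-h}$, this is the assertion.
\end{proof}

\section{Structure in Degree Two}\label{sec:two}

In this section we prove proposition \ref{two}. We single out a torsion
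submodule $N\subset F_2$, show that $F_2/N$ is free, and then compute $N$.

By \eqref{coend} and \eqref{z}, the formula $z_u[f]=[z_uf]$ defines an action
of $H$ on $\Sk$. It factors through $C$, because $[z_uf]=[fz_{\gamma u}]$.
It preserves the filtration and is trivial on $F_0$. We put
\[
N=\sum_{u\in C}(z_u-1)F_2,\qquad Q=F_2/N .
\]
Since $\{2\}F_2\subset F_0$, we have $\{2\}N=0$.

\subsection{Lemmas}
The three lemmas below show that $Q$ is finitely generated and bound its
fibers, first where $A^4\neq1$ and then where $A^4=1$.

\begin{lemma}\label{fg}
$F_2$ is a finitely generated $R$-module.
\end{lemma}

\begin{proof}
It is enough to treat $F_0$. The identity $[e_ue_v]=[e_ve_{\gamma u}]$ is a
linear relation, with unit coefficients, among the four elements
$[e_{v\pm u}]$ and $[e_{v\pm\gamma u}]$.

Let $\xi\in\mathbb R^2$ be a unit vector. As $\pm1$ is not an eigenvalue of
$\gamma$, there is $u\in H$ with $|\xi\cdot u|\neq|\xi\cdot\gamma u|$. So the
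vectors $\pm u,\pm\gamma u$ can be listed as $u_1,\dots,u_4$ with
$\xi\cdot(u_1-u_j)>c>0$ for $j=2,3,4$. By compactness, finitely many $u$ and
one constant $c$ serve for all $\xi$. Given $w=|w|\xi\in H$, take $v=w-u_1$.
The relation expresses $[e_w]$ through the $[e_{w-u_1+u_j}]$, and
\[
|w-u_1+u_j|^2\leq|w|^2-2c|w|+O(1).
\]
Hence $F_0$ is spanned by $\emptyset$ and the $[e_w]$ with $|w|$ bounded.
\end{proof}

\begin{lemma}\label{away}
Let $R\to K$ be a homomorphism to a field, of any characteristic, with
$A^4\neq1$ in $K$. Then $\dim Q\otimes K\leq d$.
\end{lemma}

\begin{proof}
We extend all scalars to $K$. Then $G_2=0$, so $Q$ is a quotient of
$\HH(E_0,\varphi)$.

The algebra $B$ acts on $\QT$, with $s$ acting by $X^u\mapsto X^{-u}$. This
action commutes with right multiplication by $E_0$, and $1+s$ maps $\QT$ into
$E_0$. By lemma \ref{cross}.2 we can write $1=\sum a_i(1+s)b_i$ with
$a_i,b_i\in\QT$. This gives dual bases, so $\QT$ is a finitely generated
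projective right $E_0$-module. With the trace of appendix \ref{app:lef} we
obtain a linear map
\[
\theta:\HH(B,\psi)\to\HH(E_0,\varphi),\qquad
\theta[b]=\tr(b\circ\psi:\QT\to\QT).
\]
The map $X^u(1+s)\circ\psi$ is the composite of $(1+s)\circ\psi:\QT\to E_0$
and $X^u:E_0\to\QT$. Composing them in the other order gives
$\theta[X^u(1+s)]=[e_{\gamma u}]=[e_u]$.

So $\HH(E_0,\varphi)$ is spanned by $\emptyset$ and the images of the $d$
basis elements of lemma \ref{cross}.1. The case $u=0$ reads
$\theta[1]+\theta[s]=2\emptyset$, so $\theta[s]$ can be omitted.
\end{proof}

Now we work modulo $\{2\}$. In $\End(2)\otimes R_2$ we have $\sigma_1^2=A^2$.
So $\tau=-A^{-1}\sigma_1$ satisfies
\[
\tau^2=1,\qquad U_1=-A^2(1+\tau).
\]
The quotient of the two-strand braid group of $T$ by the normal closure of
$\sigma_1^2$ is $\Gamma=(H\times H)\rtimes\{1,\tau\}$, where $\tau$ exchanges
the factors. So each element of $\Gamma$ has a lift to $\End(2)\otimes R_2$,
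well defined up to a power of $-A$. We denote an element and a lift by the
same symbol. Up to such powers, $\varphi$ acts by $\gamma\times\gamma$ and
fixes $\tau$. The element $z_u$ lifts $(u,u)$. The quotient of $\Gamma$ by the
diagonal is $W$, through $(a,b)\mapsto X^{a-b}$ and $\tau\mapsto s$.

\begin{lemma}\label{at}
Choose an element $g\in\Gamma$ over each twisted conjugacy class of $W$ other
than that of $s$. These $d-1$ elements $[g]$, together with $\emptyset$, span
$Q/\{2\}Q$.
\end{lemma}

\begin{proof}
By lemma \ref{fin}.1 and its mirror image, $J(2,2)$ is spanned by the
$\beta U_1\beta'$ with $\beta,\beta'$ braids. So $\End(2)$ is spanned by
braids. A nonempty link disjoint from the fiber can be pushed to meet it
twice. Hence $F_2/\{2\}F_2$ is spanned by $\emptyset$ and the $[g]$,
$g\in\Gamma$.

In $Q/\{2\}Q$ the $z_u$ act trivially. So $[g]$ depends, up to a unit, only on
the twisted conjugacy class of the image of $g$ in $W$. Finally,
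$[U_1]=-(A^2+A^{-2})\emptyset$ gives $[1]+[\tau]=2\emptyset$. So $[\tau]$ can be
omitted.
\end{proof}

\subsection{Free Part}
\begin{prop}\label{free}
$Q\cong R^d$. Hence $F_2\cong R^d\oplus N$, the module $N$ injects into
$F_2/\{2\}F_2$, and the elements of lemma \ref{at} form an $R_2$-basis of
$Q/\{2\}Q$.
\end{prop}

\begin{proof}
Proposition \ref{fun}.2 with $\zeta$ transcendental shows that $Q$ has rank at
least $d$. By lemmas \ref{fg}, \ref{away} and \ref{at}, $Q$ is finitely
generated and its fiber at each prime ideal has dimension at most $d$. So all
fibers have dimension $d$, and $Q$ is projective because $R$ is a domain.
Finitely generated projective modules over $\Z[A^{\pm1}]$ are free \cite{sw}.
The remaining statements follow, since $\{2\}N=0$ and since any $d$ generators
of $R_2^d$ form a basis.
\end{proof}

\subsection{Torsion Part}
For $a\in H$, let $\langle a\rangle\in G_2$ be the class of a lift of $(a,0)$.
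Its line depends only on the image of $a$ in $C$, and $G_2$ is the direct sum
of these $m$ lines. The operator $z_u$ carries the line of $a$ to the line of
$a+2u$. So $C[2]=\{u\in C\mid 2u=0\}$ acts on the line of $a$ by a character
$\chi_a$, which depends only on the image of $a$ in $C/2C$.

In $E_2$ we have $\tau=-1$, so lifts of $(0,u)=\tau(u,0)\tau$ and of $(u,0)$
agree there up to a power of $-A$. Twisted conjugation by $(b,0)$ also
produces only such powers. Hence the values of $\chi_a$ are powers of $-A$
whose square is $1$. That is, they lie in $\{1,A^2\}$.

\begin{lemma}\label{char}
The map $a\mapsto\chi_a$ is a bijection from $C/2C$ to the group of
homomorphisms $C[2]\to\{1,A^2\}$.
\end{lemma}

\begin{proof}
Let $u\in H$ represent an element of $C[2]$, and write $2u=(\gamma-1)b$. The
assignment $u\mapsto b$ is an isomorphism from $C[2]$ to the group
$(H/2H)^\gamma$ of invariants.

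Let $x_a\in E_2$ be the image of a lift of $(a,0)$. Comparing classes, we have
$z_u=c\,x_b^{-1}\varphi(x_b)$ in $E_2$ for a unit $c\in R_2$. Since
$\gamma b\equiv b\bmod 2H$ and $A^4=1$,
\[
[z_ux_a]=cA^{2\omega(b,a)}[x_b^{-1}x_a\varphi(x_b)]=cA^{2\omega(b,a)}[x_a].
\]
So $\chi_a(u)=\chi_0(u)A^{2\omega(b,a)}$. The lemma follows, because
$\omega\bmod2$ pairs the invariants $(H/2H)^\gamma$ perfectly with the
coinvariants $C/2C$.
\end{proof}

The operator $z_u-1$ kills $F_0$. So it induces a map $\nu_u:G_2\to N$ that
commutes with the action of $C$.

\begin{lemma}\label{vanish}
If $u\in C[2]$ and $\chi_a(u)=1$, then $\nu_u\langle a\rangle=0$.
\end{lemma}

\begin{proof}
We may assume $u\neq0$ in $C$, so that $h$ is $2$ or $4$. Represent $u$ in $H$
and write $2u=(\gamma-1)b$; then $b\notin2H$. The vanishing of
$\nu_u\langle a\rangle$ depends only on the image of $a$ in $C/2C$, and it
implies $\chi_a(u)=1$. By lemma \ref{char}, exactly $h/2$ elements
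$a\in C/2C$ have $\chi_a(u)=1$. So it is enough to find $h/2$ elements with
$\nu_u\langle a\rangle=0$.

Put $r=(b,0)\tau$, $g_1=(-u,0)$ and $g_2=(u+b,0)\tau$. In $\Gamma$,
\[
r^{-1}g_1\varphi(r)=(0,u)=(u,u)g_1,\qquad
r^{-1}g_2\varphi(r)=(\gamma b,u)\tau=(u,u)g_2 .
\]
So $[g_i]=\kappa_iz_u[g_i]$ in $F_2/\{2\}F_2$, for some units
$\kappa_i\in R_2$.

Neither $g_1$ nor $g_2$ lies over the class of $s$. For $g_1$ this is clear.
For $g_2$, note that $2(u+b)=(\gamma+1)b$, so $u+b\in(\gamma+1)H$ would imply
$b\in2H$. By proposition \ref{free}, the image of $[g_i]$ in $Q/\{2\}Q$ is
therefore a unit multiple of a basis element. As $z_u$ acts trivially on $Q$,
we get $\kappa_i=1$.

Thus $(z_u-1)[g_i]=0$ in $F_2/\{2\}F_2$, and hence in $N$. The images of
$[g_1]$ and $[g_2]$ in $G_2$ are unit multiples of $\langle-u\rangle$ and
$\langle u+b\rangle$. If $h=2$, one of them suffices. If $h=4$, then
$C/2C=H/2H$, and $-u$ and $u+b$ are different there.
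\end{proof}

\begin{prop}\label{tors}
$N\cong R_2^{\,m-h}\oplus\big(R/(A^2+1)\big)^{h-1}$.
\end{prop}

\begin{proof}
Let $a$ run over $h$ representatives of $C/2C$. Let $V\ni0$ be a set of $m/h$
representatives of $C/C[2]$. The elements $z_v\langle a\rangle$, $v\in V$, form
a basis of $G_2$. Since $\nu_uz_v=\nu_{u+v}-\nu_v$, the module $N$ is spanned
by the $\nu_u\langle a\rangle$ with $u\in C$.

For $v\in C$ and $u\in C[2]$ we have
\begin{equation}\label{cocycle}
\nu_{v+u}\langle a\rangle=\chi_a(u)\,\nu_v\langle a\rangle
+\nu_u\langle a\rangle .
\end{equation}
By lemma \ref{char}, $\chi_a$ is nontrivial for $h-1$ values of $a$. For each
of these choose $u_a\in C[2]$ with $\chi_a(u_a)=A^2$. By \eqref{cocycle} and
lemma \ref{vanish}, $N$ is spanned by
\[
\nu_v\langle a\rangle\quad(v\in V\setminus\{0\}),\qquad
\nu_{u_a}\langle a\rangle\quad(\chi_a\neq1).
\]
The first $m-h$ elements are killed by $\{2\}$. The last $h-1$ are killed by
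$A^2+1$, as we see by taking $v=u=u_a$ in \eqref{cocycle}.

The images of these elements under $N\subset F_2\to G_2$ are
$z_v\langle a\rangle-\langle a\rangle$ and $(A^2-1)\langle a\rangle$. They span
a direct sum of $m-h$ copies of $R_2$ and $h-1$ copies of
$(A^2-1)R_2\cong R/(A^2+1)$. So there are no further relations.
\end{proof}

\subsection{Proof of Proposition \ref{two}}
The first statement follows from propositions \ref{free} and \ref{tors}. It
shows that $\dim(F_2)_\zeta$ is
\[
d\quad(\zeta^4\neq1),\qquad d+m-h\quad(\zeta^2=1),\qquad
d+m-1\quad(\zeta^2=-1).
\]
The map $\lambda_2$ kills $F_0$ and sends $(F_2)_\zeta$ onto $(G_2)_\zeta$,
which has dimension $m$ when $\zeta^4=1$. Adding the bounds of proposition
\ref{fun}.2, we find that the image of $(F_2)_\zeta$ in $\Sk_\zeta$ has at
least the dimension just listed. This gives the second statement and
completes the proof of theorem \ref{main}. \qed

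\appendix
\section{Lefschetz Numbers}\label{app:lef}

We recall the twisted form of the trace of Hattori \cite{h} and Stallings
\cite{st}. Let $\Lambda$ be an algebra with an automorphism $\psi$. A map $F$
of right modules is \emph{semilinear} if it is additive and
$F(pa)=F(p)\psi(a)$.

Let $P$ be a finitely generated projective module with dual bases
$p_i,p_i^*$, so that $p=\sum p_i\,p_i^*(p)$. For a semilinear map $F:P\to P$
put
\[
\tr F=\sum_i[p_i^*(Fp_i)]\in\HH(\Lambda,\psi).
\]
Let $P'$ be another such module, with dual bases $q_j,q_j^*$. If $g:P\to P'$
is linear and $F:P'\to P$ is semilinear, then
\begin{equation}\label{cyc}
\tr(Fg)=\sum_{i,j}\big[p_i^*(Fq_j)\,\psi(q_j^*(gp_i))\big]
=\sum_{i,j}\big[q_j^*(gp_i)\,p_i^*(Fq_j)\big]=\tr(gF).
\end{equation}
Taking $g=1$ shows that the trace does not depend on the dual bases.

\begin{prop}\label{lef}
Let $\Lambda$ be a Noetherian $\C$-algebra of finite global dimension. To each
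semilinear endomorphism $F$ of a finitely generated right module one can
assign an element $L(F)\in\HH(\Lambda,\psi)$ with the following properties.
\begin{enumerate}
\item $L(F)$ is $\C$-linear in $F$.
\item $L(Fg)=L(gF)$ for $g:P\to P'$ linear and $F:P'\to P$ semilinear.
\item Let $e$ be an idempotent fixed by $\psi$ and let $b\in e\Lambda e$. The
map $p\mapsto b\psi(p)$ of $e\Lambda$ has Lefschetz number $[b]$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a finite resolution by finitely generated projective modules, lift $F$
to a semilinear chain map $(F_i)$, and put $L(F)=\sum(-1)^i\tr F_i$. Two lifts
differ by $\partial K+K\partial$ with $K$ semilinear, and this contributes zero
by \eqref{cyc}. Property 2 follows by applying \eqref{cyc} to lifts of $F$ and
$g$. Its case $g=1$ shows that $L$ does not depend on the resolution.
Properties 1 and 3 are then clear.
\end{proof}

\section{Proof of Lemma \ref{indep}}\label{app:state}

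We construct functionals on $(E_n)_\zeta$ by summing over the orientations of
a diagram, with weights given by rotation numbers. This device is classical;
for links in the thickened torus see \cite{qr}. What has to be checked here is
the behavior at the end points.

Displace the upper end points, so that the $2n$ end points project to a set
$Z$ of $2n$ points of $T$. We represent tangles by blackboard framed diagrams
on $T$ that leave each point of $Z$ along a straight segment in a fixed
direction. By general position, diagrams of isotopic tangles are related by
isotopies, framed Reidemeister moves away from $Z$, and one further move.
This move slides a strand across a point $p\in Z$. The strand passes over the
arc at $p$ if $p$ is a lower end point, and under it if $p$ is an upper one.

We draw this move with the arc running north from $p$ and the strand running
from west to east. Let $\Delta_0$ be the diagram in which the strand passes
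south of $p$. The diagram in which it passes north of $p$ has two
resolutions. In $\Delta_E$, the point $p$ is joined to the east end, and the
west end to the north end. The other resolution $\Delta_W$ is the mirror
image. There is a sign $\eta$, fixed by the conventions, such that the move
reads
\begin{equation}\label{move}
\Delta_0=\zeta^{\eta}\Delta_E+\zeta^{-\eta}\Delta_W\quad(\text{lower}),\qquad
\Delta_0=\zeta^{-\eta}\Delta_E+\zeta^{\eta}\Delta_W\quad(\text{upper}).
\end{equation}
So an isotopy invariant function of crossingless diagrams defines a
functional on $\End(n)_\zeta$, provided that it respects \eqref{move} and the
relation for a small circle.

Since $\zeta^{2n}=1$, there are numbers $c_p$ $(p\in Z)$ with
$\exp c_p=\zeta^\eta$ and $\sum c_p=0$. Hence there is a closed complex 1-form
$\alpha$ on $T\setminus Z$ that equals $c_p/2\pi$ times the angular form near
each $p$. Choose $\kappa$ with $\exp\kappa=-\zeta^{2\eta}$. For a constant
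complex 1-form $\xi$ and a crossingless diagram $\Delta$ we define
\[
w_\xi(\Delta)=\sum_{o}\exp\Big(\int_{(\Delta,o)}(\alpha+\xi)
+\kappa\operatorname{rot}(\Delta,o)\Big).
\]
Here $o$ runs over the orientations in which every arc goes from a lower to an
upper end point, and $\operatorname{rot}$ is the total turning of the tangent
divided by $2\pi$. This function is isotopy invariant. A small circle
contributes the factor $\exp\kappa+\exp(-\kappa)=-\zeta^2-\zeta^{-2}$.

We check \eqref{move} at a lower end point. Fix the orientation outside the
picture. If it extends to any of the three diagrams, then exactly one of the
three ends points inward.
\begin{enumerate}
\item The west end points inward. Then only $\Delta_0$ and $\Delta_E$
contribute. They have the same turning, and as 1-chains they differ by a
clockwise loop about $p$. So the weight of $\Delta_E$ is $\zeta^{-\eta}$ times
that of $\Delta_0$, as required.
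\item The east end points inward. In the same way, the weight of $\Delta_W$ is
$\zeta^{\eta}$ times that of $\Delta_0$, and $\Delta_E$ does not contribute.
\item The north end points inward. Then only $\Delta_E$ and $\Delta_W$
contribute. Their integrals agree, and their local turnings are $-\frac12$ and
$\frac12$. The two terms cancel, because
$\zeta^\eta\exp(-\kappa/2)+\zeta^{-\eta}\exp(\kappa/2)=0$.
\end{enumerate}
At an upper end point all orientations are reversed, which inverts the ratios
of the weights. As $\eta$ is also reversed in \eqref{move}, the same
computation applies. Thus $w_\xi$ is a functional on $\End(n)_\zeta$.

Next we show that it vanishes on $J(n,n)$. This module is spanned by products
$fg$ in which $g$ has a crossingless diagram containing an arc with two lower
ends. The projection of this arc has a disc neighborhood containing no other
point of $Z$. Over that disc the rest of $fg$ lies above the arc, so it can be
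pushed out of the disc. Every resolution of the resulting diagram contains the
arc, and so it has no admissible orientation.

Finally, take a crossingless diagram made of $n$ arcs from the lower to the
upper end points. Push one upper end point around a loop of class $u$,
dragging the diagram along. We obtain a crossingless diagram $\Delta_u$, which
represents a unit multiple of a braid $\beta_u$. After a shift of the index,
$\beta_u$ has class $u$. The diagram $\Delta_u$ has exactly one admissible
orientation. Hence
\[
w_\xi(\Delta_u)=C_u\exp\xi(u+u_0),
\]
where $C_u\neq0$ does not depend on $\xi$ and $u_0\in\mathbb R^2$ is fixed.
These functions of $\xi$ are linearly independent. So the $\beta_u$ are
linearly independent in $(E_n)_\zeta$. \qed

\end{document}
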